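\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Lower bounds for effective birationality]{On lower bounds for effective birationality of minimal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large $n$, we construct a smooth $n$-fold of general type whose $m$-th plurigenus vanishes for all $1\leq m\leq 2^{2^{0.52n}}$. We also construct a minimal $n$-fold with trivial canonical divisor and a nef and big Weil divisor whose multiples have no sections in the same range. In both cases the volume is less than $2^{-2^{0.52n}}$. Hence the growth rate $2^{2^{n/2}}$ of the examples of Esser, Totaro, and Wang is not the optimal one.
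\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a {\it minimal} variety we mean a projective variety with $\bQ$-factorial terminal singularities and nef canonical divisor.

Let $X$ be a projective $n$-fold with terminal singularities and let $L$ be a nef and big Weil divisor on $X$. A basic problem of explicit birational geometry asks how large $m$ has to be for $|mL|$ to give a birational map. Following Jiang \cite{J}, we distinguish three cases:

{\bf Case 1.} $L=K_X$;

{\bf Case 2.} $K_X\equiv 0$, and $L$ is arbitrary;

{\bf Case 3.} $L=-K_X$.

In dimension $3$, explicit bounds were given by Chen--Chen \cite{CC}, Jiang \cite{J}, and Chen--Jiang \cite{CJ} respectively. For example, by \cite{J} any $m\geq 17$ works for minimal $3$-folds in Case 2. In arbitrary dimension a bound is known to exist.

\begin{thm}[{Hacon--M\textsuperscript{c}Kernan \cite{HM}, Takayama \cite{Ta}, Tsuji \cite{Ts}, Birkar \cite{B1,B2}}]
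In each of the three cases there is an integer $m(n)$, depending only on $n$, such that $|mL|$ gives a birational map for all $m\geq m(n)$.
\end{thm}

Denote the smallest such integer by $r_n$ in Case 1 and by $b_n$ in Case 2. One would like to know how these numbers grow with $n$. For Cartier divisors the corresponding bounds are small: a quadratic one follows from the method of Angehrn--Siu (see \cite{Ko}), and Han \cite{H} obtained a linear one in Case 1. For Weil divisors the situation is completely different.

\begin{thm}[{Esser--Totaro--Wang \cite[Theorem 1.1]{ETW}}]\label{etw}
Let $n\geq 3$.
\begin{itemize}
\item[(1)] There is a smooth $n$-fold of general type with volume less than $2^{-2^{n/2}}$;
\item[(2)] $r_n\geq 2^{2^{(n-2)/2}}$;
\item[(3)] There is a smooth $n$-fold $V$ of general type with $h^0(mK_V)=0$ for $1\leq m<2^{2^{(n-4)/2}}$.
\end{itemize}
\end{thm}

The same paper contains examples with the double exponent $n/2$ for volumes and vanishing of sections in Case 2, and for vanishing of sections in Case 3. As far as we know, this double exponent has not been improved. If worse singularities are allowed, then the double exponent $n$ is reached, for instance by canonical Calabi--Yau varieties \cite{ETW}. Esser, Totaro, and Wang expect the optimal double exponent in Cases 1 and 2 to lie somewhere between $n/2$ and $n$.

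The purpose of this paper is to show that it is not $n/2$. Our main result is the following.

\begin{thm}\label{main}
Let $n$ be sufficiently large and put $\mu=2^{2^{0.52n}}$.
\begin{itemize}
\item[(1)] There is a smooth projective $n$-fold $V$ of general type with $\vol(K_V)<1/\mu$ and $h^0(mK_V)=0$ for $1\leq m\leq \mu$;
\item[(2)] There is a minimal $n$-fold $X$ with $K_X\sim 0$ and a nef and big Weil divisor $L$ such that $L^n<1/\mu$ and $h^0(mL)=0$ for $1\leq m\leq \mu$;
\item[(3)] There is a terminal Fano $n$-fold $X$ with $h^0(-mK_X)=0$ for $1\leq m\leq \mu$.
\end{itemize}
In particular, $r_n>2^{2^{0.52n}}$ and $b_n>2^{2^{0.52n}}$.
\end{thm}

Thus $r_n$ and $b_n$ grow faster than any fixed power of $2^{2^{n/2}}$. All three statements come from a single construction.

\begin{thm}\label{main1}
Let $\alpha\in\{1,0,-1\}$ and let
$$
1<c<(2+\sqrt5)^{1/4}=1.4346\ldots.
$$
For every sufficiently large $n$ there is an $n$-dimensional hypersurface $X$ in a well-formed weighted projective space $\bP$ with the following properties, where $L=\OO_X(1)$:
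\begin{itemize}
\item[(1)] $X$ is terminal, the pair $(\bP,X)$ is canonical, and $K_X\sim \alpha L$;
\item[(2)] $h^0(mL)=0$ for $1\leq m\leq 2^{c^n}$;
\item[(3)] $L^n<2^{-c^n}$.
\end{itemize}
\end{thm}

We do not determine the exact growth of $r_n$ or $b_n$. However, we can show that examples of general type of this kind never reach the other end of the expected range.

\begin{thm}\label{main2}
Let $X$ be an irreducible hypersurface of degree $d=1+\sum a_i$ in a well-formed weighted projective space $\bP=\bP(a_1,\dots,a_{n+2})$. If the pair $(\bP,X)$ is canonical, then $d\leq (4n+12)^{F_{n+3}}$, where $F_1=F_2=1, F_3=2,\dots$ are the Fibonacci numbers.
\end{thm}

So for large $n$, the maximal number of initial vanishing plurigenera in this class lies between $2^{2^{0.52n}}$ and $2^{2^{0.7n}}$.

Let us explain the idea. The examples in \cite{ETW}, like the Gorenstein terminal weighted projective spaces of Kasprzyk \cite{Ka}, are built from Sylvester's sequence and spend two dimensions for each squaring of the degree. We start from this pattern, with weights coming in pairs. Then we perturb the weights of four consecutive pairs. This enlarges the degree by a big factor without adding any variable, and it can be repeated after every second pair.

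The difficulty is that the perturbed weights no longer divide the degree, so the usual Fermat type monomials are missing and we cannot appeal to quasi-smoothness. We compute discrepancies from the monomials of the equation instead, as was done for klt examples by Totaro \cite{To} and Esser--Liu--Wang \cite{ELW}. The main work is to produce enough monomials and to control all toric valuations with them.

In Section \ref{sec prelim}, we reduce terminality to a statement on lattice points. In Section \ref{sec weights}, we define the weights. The statement on lattice points is proved in Section \ref{sec terminal}. In Section \ref{sec proof}, we estimate the weights and prove Theorems \ref{main}, \ref{main1}, and \ref{main2}.

\section{Preliminaries}\label{sec prelim}

We work over $\bC$. For singularities of pairs we follow \cite{KM}, and for toric varieties we follow \cite{Fu}.

Let $I$ be a finite set. The standard basis of $\bR^I$ is denoted by $e_x$ $(x\in I)$ and the standard inner product by a dot. For $w\in \bR^I$ and $J\subset I$, put
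$$
w(J)=\sum_{x\in J}w_x,\qquad \|w\|=\sum_{x\in I}|w_x|,\qquad \mathbf 1_J=\sum_{x\in J}e_x.
$$
We regard $\bR^J$ as a subspace of $\bR^I$.

\subsection{Discrepancies of toric divisors}\label{toric}

Let $|I|=n+2$ with $n\geq 2$, let $a\in \bZ_{>0}^I$, and assume that $\bP=\bP(a)$ is well-formed. Then $\bP$ is the toric variety with lattice $\bZ^I/\bZ a$ whose rays have the classes of the $e_x$ as primitive generators. For $u\in \bZ^I$, there is a unique vector $w(u)\in u+\bR a$ whose smallest entry is $0$. Its entries are the coordinates of the class of $u$ in a cone of the fan containing it.

We identify a monomial with its exponent vector $m\in \bZ_{\geq 0}^I$. For a hypersurface $X=(f=0)\subset\bP$, define
\begin{equation}\label{def A}
A(u)=w(u)(I)-\min_m\, m\cdot w(u),
\end{equation}
where $m$ runs over the monomials occurring in $f$. Suppose that the class of $u$ is primitive, and let $E_u$ be the corresponding toric divisor over $\bP$. The first term in (\ref{def A}) is the log discrepancy of $E_u$ with respect to $\bP$, and the minimum is the multiplicity of $E_u$ in the pull-back of $X$. Hence $A(u)$ is the log discrepancy of $E_u$ with respect to $(\bP,X)$. Note that $A(ku)=kA(u)$ for $k\in\bZ_{>0}$.

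\subsection{General hypersurfaces}

The following criterion is standard (cf. \cite[Section 3]{ELW}). We include a proof.

\begin{lem}\label{criterion}
Let $X\subset \bP$ be a general hypersurface of degree $d$. Assume that
\begin{itemize}
\item[(a)] any $n$ of the $n+2$ weights have greatest common divisor $1$;
\item[(b)] for each variable, some monomial of degree $d$ does not involve it;
\item[(c)] $A(u)>1$ unless $u$ is congruent modulo $\bZ a$ to $0$ or to some $e_x$.
\end{itemize}
Then $(\bP,X)$ is canonical and $X$ is a terminal variety. Moreover, $L=\OO_X(1)$ is an ample Weil divisor with
$$
K_X\sim (d-a(I))L,\qquad L^n=\frac{d}{\prod_x a_x},
$$
and $h^0(mL)=0$ for $0<m<\min_x a_x$.
\end{lem}

\begin{proof}
Take a toric resolution $\pi:\widetilde\bP\to \bP$ on which the rational map given by the monomials of degree $d$ becomes a morphism. By (b), the strict transform $\widetilde X$ is a general member of a base point free linear system. So it is smooth and transversal to the toric boundary. We have
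\begin{equation}\label{crepant}
K_{\widetilde\bP}+\widetilde X=\pi^*(K_\bP+X)+\sum_u (A(u)-1)E_u,
\end{equation}
where the sum is over the exceptional divisors, and all coefficients are positive by (c). Hence $(\bP,X)$ is canonical and plt. By \cite[Proposition 5.51]{KM}, $X$ is normal. It is connected since it is ample, so it is irreducible.

By (a), the locus $Z\subset\bP$ over which $\bC^*$ does not act freely has codimension at least $3$. Thus $X\cap Z$ has codimension at least $2$ in $X$. So $L$ is a well-defined $\bQ$-Cartier Weil divisor class, and adjunction gives $K_X\sim (K_\bP+X)|_X\sim (d-a(I))L$. Since $\bP$ is $\bQ$-factorial, the exceptional locus of $\pi$ is the union of the $E_u$. Restricting (\ref{crepant}) to $\widetilde X$, we see that every exceptional divisor of $\widetilde X\to X$ has positive discrepancy. Hence $X$ is terminal.

The formula for $L^n$ follows from $\OO_\bP(1)^{n+1}=1/\prod_x a_x$. Finally, the affine cone over $X$ is Cohen--Macaulay, and the part lying over $Z$, together with the vertex, has codimension at least $2$ in it. So $H^0(X,mL)$ is the degree $m$ part of the coordinate ring of the cone. This is zero for $0<m<\min_x a_x$.
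\end{proof}

\section{Construction of the weights}\label{sec weights}

In this section and the next, we fix $\alpha\in\{1,0,-1\}$ and a sufficiently large integer $n$. Put $\nu=n+2$. Let $M$ be the smallest power of $2$ with $M\geq 2^{15}\nu^3$, and set
$$
\Gamma=M^2,\qquad N_1=M^4,\qquad N=4N_1=2^b,\qquad \eps=\frac{32\nu}{M}\leq \frac{1}{2^{10}\nu^2}.
$$
Note that $b=O(\log n)$. We will define a set $I=H\sqcup T$ of $\nu$ variables and a vector $q\in \bQ_{>0}^I$. The weights will be $a=dq$, where $d$ is the degree.

\subsection{The variables}

Write
\begin{equation}\label{count}
\nu=8(b-3)+h+4s+8,\qquad h\in\{0,1,2,3\}.
\end{equation}
Then $s=n/4-O(\log n)$, and in particular $s\geq 2$.

For each $e=4,5,\dots,b$, take eight variables $x$ with $q_x=2^{-e}$. Then replace $h$ of those with $q_x=2^{-4}$ by $2h$ variables with $q_x=2^{-5}$. This defines the set $H$. Each of the values $2^{-4},\dots,2^{-b}$ occurs at least five times, and
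$$
q(H)=1-\frac{8}{N}=1-\frac{2}{N_1}.
$$

The set $T$ is a disjoint union of {\it levels} $T_1,\dots,T_{2s+1}$, and we write $\lev(x)=j$ for $x\in T_j$. For $j\leq 2s$, the level $T_j=\{x_j,x_j'\}$ has two elements. The last level $T_{2s+1}$ has eight elements. By (\ref{count}), $|I|=\nu$. Put
$$
y_j=\mathbf 1_{T_j}\quad (1\leq j\leq 2s+1),\qquad z_j=e_{x_j}-e_{x'_j}\quad (1\leq j\leq 2s).
$$
Consider the following vectors in $\bZ^T$:
\begin{align*}
P_j&=y_{j+1}-y_j &&(1\leq j<2s),\\
P_{2s}&=y_{2s+1}-4y_{2s},\\
Q_t&=z_{2t-3}-z_{2t-2}+z_{2t-1}+z_{2t} &&(2\leq t\leq s),\\
C&=(1,1,-1,-1,0,0,0,-\alpha)\in \bZ^{T_{2s+1}}.
\end{align*}
We list them as $g_1,\dots,g_r$, where $r=3s\leq \nu$, in the order
$$
P_1,\ P_2,\ P_3,\ Q_2,\ P_4,\ P_5,\ Q_3,\ P_6,\ \dots,\ P_{2s-1},\ Q_s,\ P_{2s},\ C.
$$
That is, $Q_t$ is inserted between $P_{2t-1}$ and $P_{2t}$. Let $\ell_\beta$ be the lowest level on which $g_\beta$ is non-zero. It equals $j$ for $P_j$, $2t-3$ for $Q_t$, and $2s+1$ for $C$. Note that
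\begin{equation}\label{size g}
\|g_\beta\|\leq 16\ \text{ for all }\beta,\qquad \sum_\beta |(g_\beta)_x|\leq 6\ \text{ for all }x\in T.
\end{equation}

\subsection{The weights}

Starting from $D_0=N_1$, define recursively
\begin{equation}\label{recursion}
\rho_\beta=\frac{N_{\ell_\beta}}{\Gamma},\qquad D_\beta=\rho_\beta D_{\beta-1},\qquad N_{j+1}=D_\beta\ \text{ if } g_\beta=P_j.
\end{equation}
All these numbers are powers of $2$, the sequence $N_j$ is increasing, and $\rho_\beta\geq \Gamma$ for all $\beta$. Now put
\begin{equation}\label{def q}
q|_T=\frac{y_1}{D_0}+\sum_{\beta=1}^r\frac{g_\beta}{D_\beta},\qquad d=D_r,\qquad a=dq\in \bZ^I.
\end{equation}

\begin{lem}\label{weights}
The following statements hold:
\begin{itemize}
\item[(1)] $\frac{1}{2N_j}\leq q_x\leq \frac{2}{N_j}$ for $x\in T_j$;
\item[(2)] $q(T)=\frac{2}{N_1}-\frac{\alpha}{d}$, and hence $d-a(I)=\alpha$;
\item[(3)] $\min_xa_x=\rho_r-1$;
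\item[(4)] conditions {\rm (a)} and {\rm (b)} of Lemma \ref{criterion} are satisfied.
\end{itemize}
\end{lem}

\begin{proof}
The first term of (\ref{def q}) which involves $x\in T_j$ contributes $1/N_j$. By (\ref{size g}), the later terms contribute at most $6/(\Gamma N_j)$ in absolute value. This gives (1). The entries of $P_j$ and of $Q_t$ add up to $0$, and those of $C$ add up to $-\alpha$. This gives (2).

For $x\in T_{2s+1}$ we have $a_x=\rho_r+C_x$, and all other weights are at least $\rho_r\Gamma/4$. This gives (3). After deleting any two weights, there remain a weight $\rho_r$ and a weight $\rho_r\pm1$, so (a) holds. Every variable in $H$ has a power of degree $d$, so (b) holds.
\end{proof}

\subsection{Linear algebra of the vectors $g_\beta$}

We need two properties of these vectors. The first provides many subsets of the weights whose sums have a small denominator. Such subsets are also used in \cite[Section 2]{ETW} to check the Reid--Tai criterion.

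\begin{definition}
A subset $S\subset T$ is called a {\it half} if $\mathbf 1_S\cdot y_1=1$ and $\mathbf 1_S\cdot g_\beta=0$ for all $\beta$.
\end{definition}

By (\ref{def q}), $q(S)=1/N_1$ for every half $S$.

\begin{lem}\label{halves}
For any distinct $x,i\in T$, there is a half which contains $x$ and does not contain $i$.
\end{lem}

\begin{proof}
Fix a parity $p\in\{0,1\}$. For each integer $t\equiv p \bmod 2$, choose a sign $\tau_t$ and put
$$
(\sigma_{2t-3},\sigma_{2t-2},\sigma_{2t-1},\sigma_{2t})=\tau_t\cdot(-1,1,1,1).
$$
We call these four indices a {\it block}. For $1\leq j\leq 2s$, let $S$ contain $x_j$ if $\sigma_j=1$ and $x_j'$ if $\sigma_j=-1$. From $T_{2s+1}$, let $S$ contain any four elements at which $C$ takes the values $1,-1,0,0$. Then $\mathbf 1_S$ is orthogonal to $C$ and to all $P_j$. Also
$$
\mathbf 1_S\cdot Q_t=(\sigma_{2t-3}-\sigma_{2t-2})+(\sigma_{2t-1}+\sigma_{2t}).
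$$
The two brackets are $-2\tau_t$ and $2\tau_t$ if $t\equiv p$, and both vanish if $t\not\equiv p$. So $S$ is a half.

The choice in $T_{2s+1}$ is independent of the signs, and it can be made to include any given element and to exclude any other given element. Changing all signs replaces $S$ by its complement on the first $2s$ levels. So it remains to separate two elements of levels $j\leq j'\leq 2s$. If $j=j'$, they are always separated. If $j<j'$, it suffices to see that $\sigma_j\sigma_{j'}$ can take both values. When $(j,j')=(2t-1,2t)$, the two parities give opposite values. Otherwise $j$ and $j'$ lie in different blocks for some parity, and we can change the sign of one block.
\end{proof}

The second property is the existence of a dual system avoiding a prescribed variable.

\begin{lem}\label{dual}
For every $i\in T$ there are vectors $\phi_1,\dots,\phi_r\in \frac14\bZ^T$, with entries of absolute value at most $4$, such that
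\begin{itemize}
\item[(1)] $\phi_\beta\cdot g_\beta=1$, $\phi_\beta\cdot g_\gamma=0$ for $\gamma\neq\beta$, and $\phi_\beta\cdot y_1=0$;
\item[(2)] $\phi_\beta$ vanishes at $i$ and on all levels lower than $\ell_\beta$.
\end{itemize}
In particular, $\phi_\beta\cdot q=1/D_\beta$.
\end{lem}

\begin{proof}
Choose $x_0,x_+\in T_{2s+1}\setminus\{i\}$ with $C_{x_0}=0$ and $C_{x_+}=1$. For $g_\beta=C$ take $e_{x_+}-e_{x_0}$, and for $g_\beta=P_{2s}$ take $e_{x_0}$.

For $g_\beta=Q_t$, both $\frac14(z_{2t-3}-z_{2t-2})$ and $\frac14(z_{2t-1}+z_{2t})$ satisfy (1), and at least one of them vanishes at $i$.

For $g_\beta=P_j$ with $j<2s$, the vector
$$
\psi=\tfrac12(y_{j+1}+\dots+y_{2s})+4e_{x_0}
$$
satisfies (1). It also satisfies (2) unless $j<\lev(i)\leq 2s$. In that case, choose $t$ with $\lev(i)\in\{2t-1,2t\}$ and put
$$
\zeta=z_{2t-1}-z_{2t}-z_{2t+1}-z_{2t+2},
$$
where the last two terms are omitted if $t=s$. Then $\zeta$ is orthogonal to $y_1$ and to all $g_\gamma$, and it is supported on levels $\geq 2t-1\geq j$. One of $\psi\pm\frac12\zeta$ vanishes at $i$, and we take it as $\phi_\beta$.
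\end{proof}

\section{Terminality}\label{sec terminal}

In this section, we verify condition (c) of Lemma \ref{criterion}. Here a {\it monomial} always means a monomial of degree $d$, that is, a vector $m\in\bZ_{\geq0}^I$ with $m\cdot q=1$.

\subsection{Existence of monomials}

A variable in $T$ need not have a power of degree $d$. The following monomials serve as substitutes. It is essential that they can avoid any other given variable.

\begin{prop}\label{monomials}
Let $l\in T_j$ and $i\in I\setminus\{l\}$. Then there is a monomial $m$ with
$$
m_i=0,\qquad m_l\geq \frac{N_j}{4},\qquad m_x\leq \eps m_l\ \text{ for all } x\neq l.
$$
\end{prop}

\begin{proof}
Put $i'=i$ if $i\in T$, and take any $i'\in T\setminus\{l\}$ otherwise. For each $x\in T\setminus\{i'\}$, choose a half containing $x$ but not $i'$, and let $R$ be the sum of the indicator vectors of these halves. Then
$$
R_{i'}=0,\qquad 1\leq R_x\leq \nu\ \text{ for } x\in T\setminus\{i'\},\qquad R\cdot g_\beta=0\ \text{ for all }\beta.
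$$
Take $\phi_1,\dots,\phi_r$ vanishing at $i'$ as in Lemma \ref{dual}. Write $N(x)=N_{\min\{\lev(x),j\}}$ for $x\in T$, and consider
$$
m^0=\frac{N_j}{16}\,e_l+\sum_{x\in T}\frac{R_xN(x)}{M}\,e_x\in \bZ^T.
$$
Put $k_\beta=m^0\cdot g_\beta$. By (\ref{size g}), $|k_\beta|\leq 2N_j$. On the levels higher than $j$, the vector $m^0$ is proportional to $R$. Hence $k_\beta=0$ whenever $\ell_\beta>j$.

We now correct $m^0$ so that its product with $q$ has a small denominator. Put $c_{r+1}=0$. For $\beta=r,r-1,\dots,1$, divide with remainder,
$$
k_\beta+c_{\beta+1}=c_\beta\rho_\beta+t_\beta,
$$
rounding the quotient $c_\beta$ toward zero. Then $|t_\beta|<\rho_\beta$ and $|t_\beta|\leq|k_\beta+c_{\beta+1}|$. Since $\rho_\beta\geq\Gamma$, descending induction gives $|c_\beta|\leq 3N_j/\Gamma$. Using the first bound on $t_\beta$ when $\ell_\beta\leq j$ and the second when $\ell_\beta>j$, we get
\begin{equation}\label{remainder}
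|t_\beta|\leq \frac{3N_{\min\{\ell_\beta,j\}}}{\Gamma}.
\end{equation}
Put
$$
m'=4\Big(m^0-\sum_\beta t_\beta\phi_\beta\Big)\in\bZ^T.
$$
Since $(k_\beta-t_\beta)/D_\beta=c_\beta/D_{\beta-1}-c_{\beta+1}/D_\beta$, we have
$$
m'\cdot q=\frac{4(m^0\cdot y_1+c_1)}{N_1}\in \frac1N\bZ.
$$

Only those $\phi_\beta$ with $\ell_\beta\leq\lev(x)$ can be non-zero at $x$. So by (\ref{remainder}), the entry of $\sum_\beta t_\beta\phi_\beta$ at $x$ has absolute value at most $12\nu N(x)/\Gamma\leq N(x)/M$. It follows that $m'_{i'}=0$, and
$$
0\leq m'_l-\frac{N_j}{4}\leq \frac{8\nu N_j}{M},\qquad 0\leq m'_x\leq \frac{8\nu N(x)}{M}\leq \frac{\eps N_j}{4}\quad (x\neq l).
$$
By Lemma \ref{weights}(1), $m'\cdot q\leq \frac12+16\nu^2/M<1$.

Thus $1-m'\cdot q$ is a multiple of $2^{-b}$ between $0$ and $1$. By binary expansion, it equals $m''\cdot q$ for some $m''\in \bZ_{\geq 0}^{H\setminus\{i\}}$ with entries at most $16\leq \eps N_j/4$. Then $m=m'+m''$ is the required monomial.
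\end{proof}

We say that $w\in\bR^I$ is {\it admissible} if $m\cdot w\geq 0$ for all monomials $m$.

\begin{cor}\label{almost positive}
If $w$ is admissible, then $w_x\geq 0$ for $x\in H$ and $w_x\geq-\eps\|w\|$ for $x\in T$.
\end{cor}

\begin{proof}
For $x\in H$ use the monomial $q_x^{-1}e_x$, and for $x\in T$ use Proposition \ref{monomials}.
\end{proof}

\subsection{Key theorem}

We first exclude small lattice vectors.

\begin{prop}\label{small}
Let $v\in \bZ^I+\bZ Nq$ with $\|v\|<2^{-7}$. Assume that there is $i\in I$ such that $m\cdot v\geq-1$ for all monomials $m$ with $m_i=0$. Then $v=0$.
\end{prop}

\begin{proof}
Put $\delta=\|v\|$ and assume that $\delta>0$. The entries of $v$ on $H$ are integers, so they vanish. By (\ref{def q}) we can write
$$
v=v'+\sum_\beta\frac{k}{D_\beta}\,g_\beta,\qquad v'\in\bZ^T,\quad k\in N\bZ.
$$
Take any system $\phi_\beta$ as in Lemma \ref{dual}, and put $\theta_\beta=\phi_\beta\cdot v$ and $\theta_0=0$. Then $|\theta_\beta|\leq4\delta$ and $\theta_\beta\in k/D_\beta+\frac14\bZ$ for $0\leq\beta\leq r$. Hence
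\begin{equation}\label{digits}
\rho_\beta\theta_\beta-\theta_{\beta-1}\in\tfrac14\bZ\qquad(1\leq\beta\leq r).
\end{equation}
The vector $v-\sum_\beta\theta_\beta g_\beta$ lies in $\frac14\bZ^T$. By (\ref{size g}), its entries have absolute value at most $25\delta<\frac14$. Therefore
\begin{equation}\label{in span}
v=\sum_\beta\theta_\beta g_\beta.
\end{equation}

We claim that
\begin{equation}\label{lower}
v_l\geq-2\eps\delta\qquad\text{for all } l\in T\setminus\{i\}.
\end{equation}
Let $j=\lev(l)$. Note that $128/\Gamma\leq\eps$.
\smallskip

{\bf Case 1.} $N_j\delta\geq\Gamma/32$.

Take $m$ as in Proposition \ref{monomials}. Then $-1\leq m\cdot v\leq m_l(v_l+\eps\delta)$, and so
$$
v_l\geq-\eps\delta-\frac{4}{N_j}\geq-\eps\delta-\frac{128\delta}{\Gamma}\geq-2\eps\delta.
$$

{\bf Case 2.} $N_j\delta<\Gamma/32$.

If $(g_\beta)_l\neq0$, then $\ell_\beta\leq j$, so $\rho_\beta\leq N_j/\Gamma<1/(32\delta)$. Thus
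$$
|\rho_\beta\theta_\beta-\theta_{\beta-1}|<\tfrac18+4\delta<\tfrac14.
$$
By (\ref{digits}), $\theta_\beta=\theta_{\beta-1}/\rho_\beta$, and hence $|\theta_\beta|\leq4\delta/\Gamma$. By (\ref{in span}) and (\ref{size g}), $|v_l|\leq24\delta/\Gamma\leq \eps\delta$. This proves (\ref{lower}).
\smallskip

By (\ref{in span}), $v(S)=0$ for every half $S$. For $x\in T\setminus\{i\}$, apply this to a half containing $x$ but not $i$. Together with (\ref{lower}), it gives $|v_x|\leq2\nu\eps\delta$. If $i\in T$, then a half containing $i$ gives $|v_i|\leq2\nu^2\eps\delta$. Hence $\delta\leq4\nu^2\eps\delta<\delta$, a contradiction.
\end{proof}

\begin{thm}\label{key}
Let $w\in\bZ^I+\bZ q$ be admissible, and assume that $w(I)\leq1+\eps\|w\|$. Then $w=0$, $w=q$, or $w=e_i$ for some $i\in I$.
\end{thm}

\begin{proof}
By Corollary \ref{almost positive}, $\|w\|\leq w(I)+2\nu\eps\|w\|\leq1+3\nu\eps\|w\|$, so $\|w\|\leq2$. Put $\eta=2\nu\eps$. Then $w(I)\leq1+\eta$, and the negative entries of $w$ add up to at least $-\eta$. Hence
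\begin{equation}\label{subsets}
-\eta\leq w(J)\leq1+2\eta<\tfrac32\qquad\text{for all } J\subset I.
\end{equation}
Choose $k\in\bZ$ with $w\in kq+\bZ^I$.
\smallskip

{\bf Step 1.} We show that $k\equiv0$ or $1\bmod N$.

For $x\in H$ we have $w_x\geq 0$, so $w_x$ is at least the fractional part $\{kq_x\}$. Let $k_0\in\{0,\dots,15\}$ be the residue of $k$ modulo $16$. Then $\{k/2^e\}\geq k_0/2^e$ for $e\geq4$. If $k_0\geq2$, this gives $w(H)\geq2q(H)\geq\frac32$, contrary to (\ref{subsets}). So $k_0\in\{0,1\}$. If $k\not\equiv k_0\bmod N$, take the smallest $e$ with $k\not\equiv k_0\bmod 2^e$. Then $5\leq e\leq b$ and $\{k/2^e\}\geq\frac12$. As the value $2^{-e}$ occurs at least five times, $w(H)\geq\frac52$, again a contradiction.
\smallskip

{\bf Step 2.} We find $p\in\{0,q\}\cup\{e_i\mid i\in I\}$ such that $v=w-p$ lies in $\bZ^I+\bZ Nq$ and $\|v\|\leq3\nu\eta$.

Assume that $k\equiv1\bmod N$, and take $p=q$. The entries of $v$ on $H$ are integers greater than $-1$, so they are non-negative. Thus the negative entries of $v$ add up to at least $-\eta-q(T)\geq-2\eta$. Also $v(I)\leq\eta+1/d\leq2\eta$. Hence $\|v\|\leq6\eta$.

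Assume that $k\equiv0\bmod N$. Then $w_x\in\bZ$ for $x\in H$, and $w(S)\in\bZ$ for every half $S$. Let $w_i$ be a largest entry of $w$. If $w_i\leq3\eta$, take $p=0$. Otherwise (\ref{subsets}) shows that $w(J)<1$ for every $J$ not containing $i$. Hence $w_x=0$ for $x\in H\setminus\{i\}$, and $w(S)\leq0$ for every half $S$ not containing $i$. By Lemma \ref{halves} and (\ref{subsets}), $|w_x|\leq\eta$ for all $x\neq i$. Moreover, $w_i$ is within $\nu\eta$ of an integer: this is clear if $i\in H$, and for $i\in T$ we use a half containing $i$. Since $0<w_i\leq 1+2\eta$, this integer is $0$ or $1$. We take $p=0$ or $p=e_i$ accordingly.
\smallskip

{\bf Step 3.} We conclude.

We have $\|v\|\leq6\nu^2\eps<2^{-7}$. As $w$ is admissible, $m\cdot v\geq-m\cdot p$ for every monomial $m$. If $p=0$ or $p=q$, then $m\cdot p\leq1$ for all $m$. If $p=e_i$, then $m\cdot p=0$ whenever $m_i=0$. So Proposition \ref{small} gives $v=0$.
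\end{proof}

\subsection{Discrepancies}

\begin{thm}\label{terminal}
A general hypersurface $X$ of degree $d$ in $\bP(a)$ satisfies all the assumptions of Lemma \ref{criterion}.
\end{thm}

\begin{proof}
By Lemma \ref{weights}(4), only (c) remains. Let $u\in\bZ^I$ with $A(u)\leq1$. Write $w(u)=u+tq$ with $t\in\bR$, and put
$$
\kappa=\min_m\, m\cdot w(u)\geq0,\qquad w=w(u)-\kappa q.
$$
Since $X$ is general, the minimum is over all monomials, so $w$ is admissible. For every monomial, $m\cdot w(u)=m\cdot u+t$. Hence $t-\kappa\in\bZ$ and $w\in\bZ^I+\bZ q$.

Take $x$ with $w(u)_x=0$. By Corollary \ref{almost positive},
$$
\frac{\kappa}{d}\leq\kappa q_x=-w_x\leq\eps\|w\|.
$$
Since $q(I)=1-\alpha/d$, we get
$$
w(I)=A(u)+\frac{\alpha\kappa}{d}\leq1+\eps\|w\|.
$$
By Theorem \ref{key}, $u$ is congruent to $0$ or to some $e_i$ modulo $\bZ^I\cap\bR a=\bZ a$.
\end{proof}

\section{Estimates and proofs of the main results}\label{sec proof}

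\subsection{Estimation of the smallest weight}

\begin{prop}\label{growth}
In the notation of Section \ref{sec weights}, $\log_2\rho_r\geq(2+\sqrt5)^s$.
\end{prop}

\begin{proof}
Put $n_j=\log_2(N_j/\Gamma)$. By (\ref{recursion}) and the order of the vectors $g_\beta$,
$$
n_{2t}=2n_{2t-1}\ \ (1\leq t\leq s),\qquad n_3=2n_2,
$$
$$
n_{2t+1}=2n_{2t}+n_{2t-3}\ \ (2\leq t\leq s).
$$
So the numbers $\xi_t=n_{2t+1}$ satisfy
$$
\xi_0\geq2,\qquad \xi_1=4\xi_0,\qquad \xi_t=4\xi_{t-1}+\xi_{t-2}.
$$
The number $\lambda=2+\sqrt5$ satisfies $\lambda^2=4\lambda+1$, so $\xi_t\geq\lambda^t$ by induction. Finally, $\log_2\rho_r=\xi_s$.
\end{proof}

\begin{remark}
The term $\xi_{t-2}$ is the contribution of $Q_t$. Without the vectors $Q_t$ the recursion would be $\xi_t=4\xi_{t-1}$, which gives the double exponent $n/2$ of Theorem \ref{etw} to leading order.
\end{remark}

\subsection{Proof of Theorems \ref{main1} and \ref{main}}

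\begin{proof}[Proof of Theorem \ref{main1}]
Take $a$ and $d$ as in Section \ref{sec weights}, and let $X\subset\bP(a)$ be a general hypersurface of degree $d$. Statement (1) follows from Theorem \ref{terminal}, Lemma \ref{criterion}, and Lemma \ref{weights}(2).

By Lemma \ref{weights}(3), $h^0(mL)=0$ for $1\leq m\leq\rho_r-2$. Since $s=n/4-O(\log n)$ and $c<(2+\sqrt5)^{1/4}$, Proposition \ref{growth} gives $\rho_r-2>2^{c^n}$ for large $n$. This proves (2).

At least five of the weights are equal to $d/16$. Hence
$$
L^n\leq\frac{d}{(d/16)^5}<\frac1d<\frac{1}{\rho_r}<2^{-c^n},
$$
which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{main1} with $c=2^{0.52}=1.4339\ldots$.

For (1), take $\alpha=1$ and let $V$ be a resolution of $X$. Since $X$ is terminal and $K_X\sim L$ is ample, $V$ is of general type, $h^0(mK_V)=h^0(mL)$ for $m\geq1$, and $\vol(K_V)=L^n$.

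For (2), take $\alpha=0$ and let $X'\to X$ be a small $\bQ$-factorialization, which exists by \cite[Corollary 1.4.3]{BCHM}. Then $X'$ is minimal with $K_{X'}\sim0$. The strict transform of $L$ is its pull-back. So it is a nef and big Weil divisor, with the same volume and the same spaces of sections as $L$.

For (3), take $\alpha=-1$. The bounds on $r_n$ and $b_n$ follow since the linear systems in (1) and (2) are empty.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The argument is a variant of the product-sum inequalities for lattice simplices of Hensley \cite{He} and Averkov \cite{Av}. Our assumption allows us to drop one factor from the product.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $q_i=a_i/d$ and $q_{n+3}=1/d$. We may assume that $q_1\geq\dots\geq q_{n+3}$. These numbers add up to $1$. By assumption, $A(u)\geq1$ for all $u\notin\bZ a$.

We claim that
\begin{equation}\label{landau}
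\rounddown{\kappa}-\sum_{i=1}^{n+2}\rounddown{\kappa q_i}\geq2\qquad\text{for all real }\kappa\text{ with }\frac{1}{q_1}\leq\kappa<d.
\end{equation}
After decreasing $\kappa$ without changing the sum, we may assume that $\kappa q_i$ is an integer for some $i\leq n+2$. Put $u=(-\rounddown{\kappa q_i})_{i\leq n+2}$. Then $w(u)=(\{\kappa q_i\})_{i\leq n+2}$, and this is non-zero because $0<\kappa<d$ and the weights are coprime. For every monomial $m$ of degree $d$, the number $m\cdot w(u)$ is non-negative and congruent to $\kappa$ modulo $\bZ$. So it is at least $\{\kappa\}$, and
$$
1\leq A(u)\leq\sum_{i=1}^{n+2}\{\kappa q_i\}-\{\kappa\}=\rounddown{\kappa}-\sum_{i=1}^{n+2}\rounddown{\kappa q_i}-\frac{\kappa}{d}.
$$
This proves (\ref{landau}). In particular $q_1\leq\frac12$: either $a_1=1$, or we can take $\kappa=1/q_1$ in (\ref{landau}).

Let $2\leq j\leq n+2$ and put $\gamma_j=q_{j+1}+\dots+q_{n+3}$. By Minkowski's theorem on linear forms, there are integers $k,p_1,\dots,p_{j-1}$ with
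$$
1\leq k\leq\prod_{i<j}\frac{2}{q_i},\qquad |kq_i-p_i|\leq\frac{q_i}{2}\quad(i<j).
$$
We show that $k\gamma_j>\frac12$. This is clear if $k\geq d$. Otherwise put $\kappa=k+\frac12$. Then $\rounddown{\kappa q_i}\geq p_i\geq1$ for $i<j$, so (\ref{landau}) applies and gives
$$
2\leq k-\sum_{i<j}p_i-\rounddown{\kappa q_j}<k-\Big(k\sum_{i<j}q_i-\frac12\Big)-(kq_j-1)=k\gamma_j+\frac32.
$$

Put $B=4n+12$. Since $q_{j+1}\geq\gamma_j/(n+3)$, we obtain
$$
\frac{2}{q_{j+1}}\leq B\prod_{i<j}\frac{2}{q_i}\qquad(2\leq j\leq n+2).
$$
Also $2/q_1\leq 2/q_2\leq B$, because $q_1\leq\frac12$. Since $1+F_1+\dots+F_{j-1}=F_{j+1}$, induction gives $2/q_j\leq B^{F_j}$ for all $j$. Taking $j=n+3$ completes the proof.
\end{proof}

\end{document}
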